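\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remarks}[defi]{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sF}{{\sf F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-convergence for the double obstacle Cahn--Hilliard equation]
{On the failure of convergence to equilibrium for the Cahn--Hilliard equation with double obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cahn--Hilliard equation with double obstacle potential in a bounded three-dimensional container. For the polynomial and logarithmic potentials, every solution is known to converge to a single equilibrium. We prove that this is false for the double obstacle potential. For every mean concentration in $(-1,1)$ there are a $C^\infty$ domain, diffeomorphic to a ball, and a nonempty open set of initial data whose $\omega$-limit set is a circle of equilibria. These solutions describe a droplet that travels along the wall forever. Its angle grows like $\log t$, while its excess energy decays like $1/t$.

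The proof rests on the normal stability of the manifold of droplets on a flat wall. It also covers non-degenerate mobilities and the coupling with an incompressible viscous fluid.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

This paper is concerned with the long-time behavior of a binary mixture that is enclosed in a container $\Omega\subset\R^3$ and evolves by the Cahn--Hilliard equation with double obstacle potential. The system is not forced, its mass is conserved, and its free energy decreases. We ask whether it must approach a single equilibrium, and we show that the answer is no.

The double obstacle potential is the deep quench limit of the logarithmic potential. It is a standard choice in phase field modeling, because the pure phases are attained exactly outside a layer of finite thickness. The mathematical theory goes back to Blowey and Elliott \cite{BE91}, who proved well-posedness and studied the equilibria and the $\omega$-limit sets. All limit points of a solution are equilibria. Since equilibria may form continua, this does not imply convergence.

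For the other two classical potentials, convergence holds in every smooth container. It was proved by Rybka and Hoffmann \cite{RH99} for the polynomial potential, and by Abels and Wilke \cite{AW07} for the logarithmic one. The latter result has been extended to two-phase flows with unmatched densities \cite{AGG24} and to non-degenerate mobilities in the plane \cite{CGGG}. Recently, Grasselli and Poiatti \cite{GP25} obtained it for all weak solutions satisfying the energy inequality, in three dimensions, with non-degenerate mobility, and with or without a fluid. These proofs use the analyticity of the potential through a \L ojasiewicz--Simon inequality. In the logarithmic case they also use that equilibria stay away from the pure phases, which fails for the double obstacle potential. Constrained \L ojasiewicz inequalities are available for certain parabolic obstacle problems \cite{CSV20}, but they do not cover the present one. To our knowledge, the question of convergence has remained open.

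In the opposite direction, the gradient flow of a $C^\infty$ function in the plane can spiral towards a circle, see \cite{PdM82,AMA05}. Pol\'a\v cik and Rybakowski \cite{PR96} and Pol\'a\v cik and Simondon \cite{PS02} obtained non-convergent solutions of semilinear heat equations by designing a nonlinearity $f(x,u)$. That freedom is absent here. The equation is given and has constant coefficients, so that only the container and the initial value can be chosen.

The mechanism behind our result is as follows. Outside a droplet the mixture is exactly in a pure phase. Hence the energy of a droplet attached to the wall depends only on the part of the wall that it covers. A smooth, non-analytic wall then produces a non-analytic energy landscape for the position $z\in\R^2$ of the droplet. We shape the wall so that this landscape has a spiral valley of infinite length. Our main result, Theorem~\ref{th:main}, states that for an open set of initial data the solution is asymptotic to a moving droplet with
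\[
|z(t)|=r_0+\frac{1}{\log t+O(1)},\qquad \arg z(t)=\beta\log t+O(1)\qquad (t\to\infty),
\]
where $r_0,\beta>0$. The droplet may be arbitrarily large. The container can be chosen arbitrarily $C^\infty$-close to any smooth domain with a sufficiently large flat piece of boundary. Every mean concentration occurs (Corollary~\ref{cor:mean}).

Our approach is modeled on the analysis of fluid-filled rigid bodies by Mazzone, Pr\"uss and Simonett \cite{MPS19}. There, the long-time behavior of weak solutions is determined by a strict Lyapunov functional, a conserved quantity, and the normal stability or hyperbolicity of a manifold of equilibria, in the sense of \cite{PSZ09}. We show that the droplets on a flat wall form a normally stable manifold. As the problem is a variational inequality, we express normal stability through the energy instead of the spectrum of a linearization. On a flat wall this gives the same conclusion as in \cite{MPS19}: nearby solutions converge exponentially to one equilibrium (Theorem~\ref{th:flat}). On a perturbed wall it ties the solution to the energy landscape, up to errors that are quadratic in the \emph{local} size of the perturbation. The spiral landscape is adapted from \cite{PdM82,AMA05}. Controlling slow motion by energy and dissipation alone is an idea of Otto and Reznikoff \cite{OR07}. For a smooth potential, the drift of a droplet along a curved wall was studied in \cite{ACF00}.

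We stress that our containers are three-dimensional and that their boundaries are not analytic. We make no claim about planar domains or analytic boundaries.

The paper is organized as follows. Section~\ref{se:energy} collects the dissipation properties of solutions and constructs the droplets. Section~\ref{se:normal} proves their normal stability and derives the estimates on a perturbed wall. The wall is constructed in Section~\ref{se:wall}, and the long-time behavior is analyzed in Section~\ref{se:long}.

\medskip
After scaling space and time, the equations read
\begin{equation}\label{problem}
\begin{aligned}
\partial_t u&=\Delta\mu &&\text{in }\Omega\times\R_+,\\
\mu&\in-\Delta u-u+\partial I_{[-1,1]}(u) &&\text{in }\Omega\times\R_+,\\
\partial_n u=\partial_n\mu&=0 &&\text{on }\partial\Omega\times\R_+,\\
u(0)&=u_0 &&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^3$ is a bounded domain of class $C^\infty$, $u$ is the difference of the concentrations, $\mu$ is the chemical potential, and $\partial I_{[-1,1]}$ is the subdifferential of the indicator function of $[-1,1]$. For a given mass $M\in(0,2|\Omega|)$, the phase space is
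\[
\cK(\Omega)=\Big\{u\in H^1(\Omega):\ |u|\le1,\ \int_\Omega(1+u)\,dx=M\Big\},
\]
with the topology of $H^1(\Omega)$. The free energy and its derivative are
\[
\sE(u)=\frac12\int_\Omega\big(|\nabla u|^2+1-u^2\big)\,dx,\qquad
\sE'(u)v=\int_\Omega(\nabla u\cdot\nabla v-uv)\,dx .
\]
The inclusion in \eqref{problem}, together with $\partial_nu=0$, means that
\begin{equation}\label{VI}
\sE'(u)(\psi-u)\ge\int_\Omega\mu(\psi-u)\,dx\qquad\text{for all }\psi\in H^1(\Omega),\ |\psi|\le1 .
\end{equation}
An \emph{equilibrium} is a function $u\in\cK(\Omega)$ that satisfies \eqref{VI} with a constant $\mu$.

We write $x=(x',x_3)\in\R^2\times\R$ and $\nabla'=(\partial_1,\partial_2)$. The open ball of radius $L$ about $0\in\R^3$ is $B_L$, and $B_L^+=B_L\cap\{x_3>0\}$. The norm of a space $X$ is $|\cdot|_X$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Free energy and droplet equilibria}\label{se:energy}

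\subsection{Dissipation}
We use the following well-posedness result from \cite{BE91}; see also \cite[Chapter III]{Br73} for the energy balance of subgradient flows. For each $u_0\in\cK(\Omega)$, problem \eqref{problem} has a global weak solution
\[
u\in L_\infty(\R_+;H^1(\Omega))\cap H^1_{loc}([0,\infty);H^1(\Omega)'),\qquad
\mu\in L_{2,loc}([0,\infty);H^1(\Omega)),
\]
and $u$ is unique. This means that $u(0)=u_0$, that $u(t)\in\cK(\Omega)$ for all $t$, and that for a.e.\ $t$ we have \eqref{VI} and $\langle\partial_tu,\psi\rangle=-\int_\Omega\nabla\mu\cdot\nabla\psi\,dx$ for all $\psi\in H^1(\Omega)$. Moreover, $u\in C([0,\infty);L_2(\Omega))$ and
\begin{equation}\label{energy}
\sE(u(t))+\int_s^t|\nabla\mu|_{L_2}^2\,d\tau\le\sE(u(s)),\qquad 0\le s\le t .
\end{equation}

For $u\in\cK(\Omega)$ we define the horizontal center of mass
\[
z(u)=\frac1M\int_\Omega x'\,(1+u)\,dx\in\R^2 .
\]
The \emph{slope} $S(u)$ is the least $S\ge 0$ such that
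\begin{equation}\label{slope}
\sE'(u)(\psi-u)\ge-S\,|\psi-u|_{L_2}\qquad\text{for all }\psi\in\cK(\Omega),
\end{equation}
with $S(u)=\infty$ if there is no such number. The next definition lists all that we shall use about the dynamics.

\begin{defi}\label{def:diss}
Let $\Lambda\ge1$. A curve $u\in C([0,\infty);L_2(\Omega))$ with values in $\cK(\Omega)$ is a \emph{$\Lambda$-dissipative trajectory} if there are a function $\sH:[0,\infty)\to\R$ with $\sH(0)=\sE(u(0))$ and a measurable function $D\ge0$ such that
\begin{enumerate}
\item[(D1)] $\sE(u(t))\le \sH(t)$ and $\sH(t)+\int_s^tD^2\,d\tau\le\sH(s)$ for all $0\le s\le t$;
\item[(D2)] $|z(u(t))-z(u(s))|\le\Lambda\int_s^tD\,d\tau$ for all $0\le s\le t$;
\item[(D3)] $S(u(t))\le\Lambda D(t)$ and $\sH(t)\le\sE(u(t))+\Lambda D(t)^2$ for a.e.\ $t$.
\end{enumerate}
\end{defi}

The difference $\sH-\sE(u)$ leaves room for a kinetic energy, see Remarks~\ref{rem:final}.

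\begin{lemma}\label{lem:diss}
Every weak solution of \eqref{problem} is $\Lambda$-dissipative for each $\Lambda\ge\max\{1,\,|\Omega|^{1/2}/M,\,C_P(\Omega)\}$, where $C_P(\Omega)$ is the Poincar\'e constant for functions of mean zero.
\end{lemma}

\begin{proof}
Take $\sH=\sE(u)$ and $D=|\nabla\mu|_{L_2}$. Then (D1) is \eqref{energy}. Testing the equation with $x_1$ and $x_2$ gives $M\frac{d}{dt}z(u)=-\int_\Omega\nabla'\mu\,dx$, and hence (D2). For $\psi\in\cK(\Omega)$ the function $\psi-u$ has mean zero. We may thus subtract from $\mu$ its mean in \eqref{VI}, and (D3) follows.
\end{proof}

\subsection{Droplets on a flat wall}
Fix any $a>0$, which will be the radius of the core of the droplet. The function $\gamma(r)=r-\arctan r$ is strictly increasing, and we define $R>a$ by $\gamma(R)=\gamma(a)+\pi$. Then
\begin{equation}\label{width}
d:=R-a=\pi+\arctan R-\arctan a\in(\pi,3\pi/2).
\end{equation}
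With $r=|x|$, the function $\phi(r)=\sqrt{1+a^2}\;r^{-1}\sin(r-\gamma(a))$ solves $-\Delta\phi=\phi$ in $\R^3\setminus\{0\}$, and
\[
\phi'(r)=-\frac{\sqrt{(1+a^2)(1+r^2)}}{r^2}\,\sin\big(\gamma(r)-\gamma(a)\big).
\]
Thus $\phi'(a)=\phi'(R)=0$ and $\phi'<0$ on $(a,R)$. Furthermore, $\phi(a)=1$ and $\phi(R)=-q$, where $q=\big((1+a^2)/(1+R^2)\big)^{1/2}\in(0,1)$. We set
\[
\mu_*=\frac{1-q}{1+q}\in(0,1),\qquad
U=\begin{cases}1,& r\le a,\\[1mm] \dfrac{2\phi(r)}{1+q}-\mu_*,& a<r<R,\\[2mm] -1,& r\ge R.\end{cases}
\]
Then $U\in W^{2,\infty}(\R^3)$, $|U|\le1$, and
\begin{equation}\label{profile}
-\Delta U-U=\mu_*\quad\text{in } A:=\{a<|x|<R\},\qquad U''(R-)=1-\mu_*>0 .
\end{equation}

From now on, $\Omega_0$ is a bounded $C^\infty$ domain such that
\begin{equation}\label{flat}
\Omega_0\cap B_L=B_L^+\quad\text{for some }L>R .
\end{equation}
We fix radii $0<r_0<r_1<L-R$. For $z\in\R^2$ with $|z|<L-R$ we put
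\[
U_z(x)=U(x'-z,x_3),\qquad A_z=\Omega_0\cap\{a<|x-(z,0)|<R\},
\]
and we choose the mass
\[
M=\frac12\int_{\R^3}(1+U)\,dx .
\]

\begin{proposition}\label{prop:equilibria}
Let $\Omega=\Omega_0$ and $|z|\le r_1$.
\begin{enumerate}
\item[(a)] $U_z\in\cK(\Omega_0)$, $z(U_z)=z$, and $\sE_*:=\sE(U_z)$ does not depend on $z$.
\item[(b)] $U_z$ is an equilibrium. More precisely, if $\psi\in H^1(\Omega_0)$, $|\psi|\le1$ and $v=\psi-U_z$, then
\begin{equation}\label{first}
\sE'(U_z)v-\mu_*\int_{\Omega_0}v\,dx\ge(1-\mu_*)\int_{\Omega_0\setminus A_z}|v|\,dx .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{flat} and radial symmetry. Since $\partial_nU_z=0$ on $\partial\Omega_0$, the left side of \eqref{first} equals $\int_{\Omega_0}(-\Delta U_z-U_z-\mu_*)v\,dx$. The bracket vanishes in $A_z$. Where $U_z=-1$, it equals $1-\mu_*$ and $v\ge0$. Where $U_z=1$, it equals $-(1+\mu_*)$ and $v\le0$.
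\end{proof}

\section{Normal stability and the reduced energy}\label{se:normal}

\subsection{The flat wall}
Let $Q(f)=\int(|\nabla f|^2-f^2)\,dx$, the integral being taken over the domain of $f$. We first show that, under the mass constraint, translations are the only degenerate directions of the second variation.

\begin{lemma}\label{lem:kernel}
If $f\in H^1_0(A)$, $\int_Af\,dx=0$ and $Q(f)\le0$, then $f$ is a linear combination of $\partial_1U,\partial_2U,\partial_3U$.
\end{lemma}

\begin{proof}
We decompose the Dirichlet Laplacian on $A$ by spherical harmonics. In degree zero the eigenvalues are $(j\pi/d)^2$, $j\ge1$. By \eqref{width}, the first is less than $1$ and all others exceed $1$. In degree one, differentiating \eqref{profile} shows that the $\partial_iU$ are eigenfunctions with eigenvalue $1$. Their radial part $U'$ has no zero in $(a,R)$, so $1$ is the lowest eigenvalue in this degree. In higher degrees all eigenvalues are therefore larger than $1$. Consequently, if $f_1$ is the first eigenfunction, then $Q\ge0$ on $f_1^\perp$, with equality exactly on the span of the $\partial_iU$.

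Next, let
\[
\chi=1-\frac{y(r)}r,\qquad y(r)=\frac{a\sin(R-r)+R\sin(r-a)}{\sin d}.
\]
Then $\chi\in H^1_0(A)$ and $-\Delta\chi-\chi=-1$. Using $y''=-y$, we find
\[
\int_a^R\chi\,r^2\,dr=\frac{R^3-a^3}3-d+\frac{(a^2+R^2)\cos d-2aR}{\sin d}.
\]
By \eqref{width}, we have $\cos d<0$, $\sin d<0$, and $(R^3-a^3)/3\ge d^3/3>d$. Hence the integral is positive, and $Q(\chi)=-\int_A\chi\,dx<0$. In particular $\chi\notin f_1^\perp$, so that $f-t\chi\in f_1^\perp$ for some $t\in\R$. As $\int_Af\,dx=0$, the functions $f$ and $\chi$ are $Q$-orthogonal. Thus
\[
0\le Q(f-t\chi)=Q(f)+t^2Q(\chi).
\]
This forces $t=0$ and $Q(f)=0$, and the claim follows.
\end{proof}

For $u\in\cK(\Omega_0)$ with $|z(u)|\le r_1$ we shall always write
\[
z=z(u),\qquad v=u-U_z,\qquad \ell=\sE'(U_z)v .
\]
Proposition~\ref{prop:equilibria} gives
\begin{equation}\label{orth}
\int_{\Omega_0}v\,dx=0,\qquad\int_{\Omega_0}x'v\,dx=0,\qquad
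\ell\ge(1-\mu_*)\int_{\Omega_0\setminus A_z}|v|\,dx\ge 0 .
\end{equation}

\begin{lemma}[Normal stability]\label{lem:coercive}
There are $c_0,\eta_0>0$ such that every $u\in\cK(\Omega_0)$ with $|z|\le r_1$ and $|v|_{L_2}\le\eta_0$ satisfies
\[
Q(v)+\tfrac12\ell\ge c_0|v|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence $u_n$ with $z_n\to z$, $|v_n|_{L_2}\to0$ and
\[
Q(v_n)+\tfrac12\ell_n<\tfrac1n|v_n|_{H^1}^2 .
\]
In particular $v_n\ne0$. Since $\ell_n\ge0$, the functions $f_n=v_n/|v_n|_{L_2}$ satisfy $\limsup|\nabla f_n|_{L_2}\le1$. A subsequence converges, weakly in $H^1$ and strongly in $L_2$, to some $f$ with $|f|_{L_2}=1$ and $Q(f)\le0$. We also have $\ell_n\le C|v_n|^2_{L_2}$, so that by \eqref{orth}
\[
\int_{\Omega_0\setminus A_{z_n}}|f_n|\,dx\le C|v_n|_{L_2}\to0 .
\]
Hence $f=0$ outside $A_z$. After even reflection in $x_3$ and a translation, $f$ satisfies the hypotheses of Lemma~\ref{lem:kernel}. Being even in $x_3$, it is a linear combination of $\partial_1U_z$ and $\partial_2U_z$. Now $\int_{\Omega_0}x_j\,\partial_iU_z\,dx=-M\delta_{ij}$ for $i,j\in\{1,2\}$, whereas $\int_{\Omega_0}x'f\,dx=0$. Thus $f=0$, a contradiction.
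\end{proof}

\subsection{Perturbed walls}
For $h\in C_c^\infty(\R^2)$ let
\[
\Phi(x)=(x',x_3+h(x')),\qquad\Omega_h=\Phi(\Omega_0).
\]
The shear $\Phi$ is a diffeomorphism of $\R^3$ that preserves volume and the coordinate $x'$. Hence $u\mapsto u\circ\Phi$ maps $\cK(\Omega_h)$ onto $\cK(\Omega_0)$ and preserves $z(u)$ and the $L_2$-norm. If $|\nabla h|\le1$, then $C_P(\Omega_h)\le2C_P(\Omega_0)$. By Lemma~\ref{lem:diss}, all weak solutions in all such domains $\Omega_h$ are $\Lambda_0$-dissipative, where
\begin{equation}\label{Lambda0}
\Lambda_0=\max\{1,\ |\Omega_0|^{1/2}/M,\ 2C_P(\Omega_0)\}.
\end{equation}

In the proofs below we pull all functions back to $\Omega_0$. The energy of $\Omega_h$ then becomes
\[
\sE_h(u)=\sE(u)+\tfrac12P(u,u),\qquad P(u,w)=\int_{\Omega_0}N(x')\nabla u\cdot\nabla w\,dx,
\]
where $\sE$ is the energy of $\Omega_0$ and the symmetric matrix $N$ is given by
\[
N\xi\cdot\xi=|\xi'-\xi_3\nabla h|^2-|\xi'|^2,\qquad\xi\in\R^3 .
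\]
Note that $I+N$ is positive definite. The slope $S(u)$ is given by \eqref{slope}, with $\sE_h'$ in place of $\sE'$. We introduce the \emph{reduced energy} and the local size of the perturbation,
\begin{equation}\label{V}
V(z)=-\int_{\Omega_0}\partial_3U_z\,\nabla h\cdot\nabla'U_z\,dx,\qquad
\delta(z)=\sup_{|y-z|\le R}\big(|\nabla h(y)|+|\nabla^2h(y)|\big).
\end{equation}

\begin{proposition}\label{prop:reduction}
There are $\eta_1\in(0,1]$ and $C_1\ge1$, independent of $h$, with the following property. Let $|\nabla h|+|\nabla^2h|\le\eta_1$ on $\R^2$, and let $u\in\cK(\Omega_0)$ satisfy $|z|\le r_1$ and $|v|_{L_2}\le\eta_0$. Then, with $S=S(u)$ and $\delta=\delta(z)$,
\begin{enumerate}
\item[(a)] $|\sE_h(U_z)-\sE_*-V(z)|\le C_1\delta^2$;
\item[(b)] $\sE_h(u)-\sE_*\ge V(z)+C_1^{-1}|v|_{H^1}^2-C_1\delta^2$;
\item[(c)] $\sE_h(u)-\sE_*\le V(z)+C_1(S^2+\delta^2)$;
\item[(d)] $|\nabla V(z)|\le C_1(S+\delta^2)$.
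\end{enumerate}
\end{proposition}

\begin{proof}
We take $\eta_1=\min\{1,c_0/4\}$. Then $|N|\le2|\nabla h|$ and $|\nabla N|\le C|\nabla^2h|$. Since $\nabla U_z=0$ for $|x'-z|\ge R$, it follows that
\begin{equation}\label{P}
|P(U_z,v)|\le C\delta|v|_{H^1},\qquad|P(v,v)|\le\tfrac12c_0|v|_{H^1}^2 .
\end{equation}

(a) Put
\[
W(z):=\sE_h(U_z)-\sE_*=\frac12\int_{B_R^+}N(x'+z)\nabla U\cdot\nabla U\,dx .
\]
Then $W(z)-V(z)=\frac12\int_{B_R^+}|\nabla h(x'+z)|^2|\partial_3U|^2\,dx$, and therefore
\begin{equation}\label{WV}
|W(z)-V(z)|+|\nabla W(z)-\nabla V(z)|\le C\delta^2 .
\end{equation}

(b) Since $\sE_h$ is quadratic,
\begin{equation}\label{expansion}
\sE_h(u)-\sE_*=W(z)+\ell+\tfrac12Q(v)+P(U_z,v)+\tfrac12P(v,v).
\end{equation}
By Lemma~\ref{lem:coercive}, $\ell\ge0$ and \eqref{P}, the right side is at least $W(z)+\frac14c_0|v|^2_{H^1}-C\delta|v|_{H^1}$. Young's inequality and \eqref{WV} give (b).

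(c) We may assume $S<\infty$. Choosing $\psi=U_z$ in \eqref{slope}, we obtain
\[
\ell+Q(v)+P(U_z,v)+P(v,v)=\sE_h'(u)v\le S|v|_{L_2}.
\]
Lemma~\ref{lem:coercive} and \eqref{P} yield $\frac12\ell+\frac12c_0|v|_{H^1}^2\le(S+C\delta)|v|_{H^1}$. Hence
\begin{equation}\label{error}
\ell+|v|_{H^1}^2\le C(S^2+\delta^2).
\end{equation}
Inserting this into \eqref{expansion} proves (c).

(d) Since $|\nabla V|\le C$, we may assume $S\le1$. Then $|u|_{H^1}\le C$ by \eqref{error}. Fix $\zeta\in C_c^\infty(B_L)$ with $\zeta=1$ near $\overline{B}_{R+r_1}$, and let
\[
X=\big(\partial_2(\zeta x_2),-\partial_1(\zeta x_2),0\big).
\]
This field is divergence free and horizontal, and it equals $(1,0,0)$ near the support of $\nabla U_z$. By \eqref{flat}, its flow $Y_\tau$ maps $\Omega_0$ onto itself, and it preserves volume. Thus $u_\tau=u\circ Y_{-\tau}$ lies in $\cK(\Omega_0)$, and $|u_\tau-u|_{L_2}\le C|\tau|$. As $I+N$ is positive definite, \eqref{slope} gives
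\begin{equation}\label{inner}
\sE_h(u_\tau)-\sE_h(u)\ge\sE_h'(u)(u_\tau-u)-\tfrac12|u_\tau-u|_{L_2}^2\ge-CS|\tau|-C\tau^2 .
\end{equation}
On the other hand, a change of variables shows that
\[
\sE_h(u_\tau)=\frac12\int_{\Omega_0}\big(G_\tau\nabla u\cdot\nabla u+1-u^2\big)dx,\qquad
G_\tau=(Y_\tau')^{-1}(I+N\circ Y_\tau)(Y_\tau')^{-T},
\]
where $Y_\tau'$ is the Jacobian matrix. Hence $\tau\mapsto\sE_h(u_\tau)$ is differentiable at $0$, with derivative
\[
J(u)=\frac12\int_{\Omega_0}\dot G\,\nabla u\cdot\nabla u\,dx,\qquad\dot G=\partial_\tau G_\tau|_{\tau=0}.
\]
Using both signs of $\tau$ in \eqref{inner}, we get $|J(u)|\le CS$.

We have $|\dot G|\le C$ in $\Omega_0$. On the support of $\nabla U_z$ we have $\dot G=\partial_1N$, and so $|\dot G|\le C\delta$ there. Consequently $J(U_z)=\partial_1W(z)$, and by \eqref{error}
\[
|J(u)-J(U_z)|\le C\delta|v|_{H^1}+C|v|_{H^1}^2\le C(S^2+\delta^2).
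\]
Together with \eqref{WV} and $S\le1$, this gives the bound for $\partial_1V$. Exchanging the roles of $x_1$ and $x_2$ gives the bound for $\partial_2V$.
\end{proof}

\section{Construction of the wall and related estimates}\label{se:wall}

We first write $V$ as a convolution. For $y\in\R^2$ let
\[
k(y)=\frac12\int_{|y|}^\infty U'(r)^2\,\frac{r^2-|y|^2}{r}\,dr .
\]
The substitution $r^2=|y|^2+x_3^2$ gives
\[
-\int_0^\infty(\partial_3U\,\nabla'U)(y,x_3)\,dx_3=-y\int_{|y|}^\infty U'(r)^2\,\frac{dr}r=\nabla k(y).
\]
Inserting this in \eqref{V} and integrating by parts, we obtain
\begin{equation}\label{convolution}
V(z)=\big((-\Delta h)*k\big)(z),\qquad|z|\le r_1 .
\end{equation}
The kernel $k$ is radial and of class $C^1$. By \eqref{profile}, with $k_0=(1-\mu_*)^2/12$,
\begin{equation}\label{edge}
0\le k(y)\le C(R-|y|)_+^4,\qquad k(y)=(k_0+o(1))(R-|y|)^4\quad\text{as }|y|\uparrow R .
\end{equation}

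The wall will be flat on the disc of radius $\varrho=r_0+R$. A droplet with $|z|$ slightly larger than $r_0$ then meets the perturbation only with its rim. We use the polar coordinates
\[
y=(\varrho+s)(\cos\varphi,\sin\varphi),\qquad z=(r_0+g)(\cos\theta,\sin\theta).
\]
Complex powers are principal values.

\begin{lemma}\label{lem:laplace}
There is $c_*>0$ with the following property. Let ${\rm Re}\,\sigma=1$ and $j\ge0$, and let $p(s,\varphi)$ be continuous for $s\ge0$ and $2\pi$-periodic in $\varphi$. Let $f(y)=s^{-j}p(s,\varphi)e^{-\sigma/s}$ for $s>0$, and $f(y)=0$ otherwise. Then, uniformly in $\theta$,
\[
(f*k)(z)=c_*\,\sigma^{-11/2}\,g^{11-j}e^{-\sigma/g}\big(p(0,\theta)+o(1)\big)\qquad\text{as }g\downarrow0 .
\]
\end{lemma}

\begin{proof}
Let $g\le1$. Since $R-|y-z|\le g-s$, only the range $0<s<g$ contributes. We substitute
\[
s=g-g^2\tau,\quad\varphi=\theta+g\xi,\qquad0<\tau<1/g,\quad|\xi|<\pi/g,
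\]
and put $\tilde\tau=1/s-1/g=\tau/(1-g\tau)\ge\tau$. Then $g/s=1+g\tilde\tau$, and
\[
(f*k)(z)=g^{11-j}e^{-\sigma/g}\iint p(s,\varphi)\,(1+g\tilde\tau)^je^{-\sigma\tilde\tau}\,\frac{k(y-z)}{g^8}\,|y|\,d\xi\,d\tau .
\]
Moreover,
\[
R^2-|y-z|^2=2Rg^2\tau-g^4\tau^2-4|y||z|\sin^2(g\xi/2).
\]
This identity shows that the integrand vanishes unless $\xi^2\le C\tau$. On that set it is bounded by $C\tau^4e^{-\tau/2}$, because of \eqref{edge} and $R-|y-z|\le g^2\tau$. The identity also shows that, for fixed $(\tau,\xi)$,
\[
g^{-2}(R-|y-z|)\to\tau-\kappa\xi^2,\qquad\kappa=\frac{\varrho r_0}{2R}.
\]
Along any sequence with $g\to0$ and $\theta\to\bar\theta$, the double integral therefore converges, by dominated convergence, to
\[
p(0,\bar\theta)\,\varrho k_0\int_0^\infty e^{-\sigma\tau}\int_\R(\tau-\kappa\xi^2)_+^4\,d\xi\,d\tau .
\]
The inner integral is a positive multiple of $\tau^{9/2}$, and $\int_0^\infty e^{-\sigma\tau}\tau^{9/2}d\tau=\Gamma(11/2)\sigma^{-11/2}$. This defines $c_*$. Uniformity in $\theta$ follows from the compactness of the circle.
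\end{proof}

The next result provides a valley along the spiral $\theta=\Theta(g)$. Its floor descends towards the circle $|z|=r_0$, and its sides are steep when $\beta$ is large.

\begin{proposition}\label{prop:wall}
Let $\beta\ge11$. There are a function $h_\beta\in C_c^\infty(\R^2)$ that vanishes for $|y|\le\varrho$, constants $c_\beta,C_\beta>0$ and $0<g_*<\min\{1,r_1-r_0\}$, and a function $\Theta\in C^1((0,g_*])$ with
\begin{equation}\label{Theta}
\Theta(g)=\beta/g+o(1)\qquad\text{as }g\downarrow0,
\end{equation}
such that the following holds. For $\eps>0$ put
\[
h=\eps h_\beta,\qquad b(g)=\eps e^{-1/g},\qquad\alpha=\theta-\Theta(g).
\]
Then, for $0<g\le g_*$ and all $\theta$,
\begin{enumerate}
\item[(a)] $|V(z)-(5-4\cos\alpha)\,b(g)|\le b(g)/10$;
\item[(b)] $|\nabla V(z)|\ge c_\beta\,b(g)$;
\item[(c)] $|\nabla V(z)|\ge(\beta-10)\,b'(g)$ whenever $\frac32b(g)\le V(z)\le\frac72b(g)$;
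\item[(d)] $\delta(z)+\sup_{|y-z|\le R}|h(y)|\le C_\beta\,g^{-11}b(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All assertions are homogeneous in $\eps$, so we take $\eps=1$. Let $\sigma_0=1$ and $\sigma_1=1+i\beta$. For $n=0,1$ we define $f_n\in C^\infty(\R^2)$ by
\[
f_n(y)=-c_*^{-1}\sigma_n^{7/2}\,s^{-7}e^{-\sigma_n/s}\,e^{in\varphi}\quad(s>0),\qquad f_n(y)=0\quad(s\le0).
\]
With a cut-off function $\zeta_0\in C_c^\infty(\R^2)$ that equals $1$ for $|y|\le L$, we set
\[
h_\beta=\zeta_0\,{\rm Re}\,(5f_0-4f_1).
\]
For $0<s\le1$, the derivatives of $h_\beta$ of order at most two are bounded by $Cs^{-11}e^{-1/s}$. This bound increases for $s<1/11$, and $|y-z|\le R$ implies $s\le g$. Hence (d) holds if $g_*\le1/11$.

Since $k$ is radial, $((-\Delta f_n)*k)(z)=\Psi_n(g)e^{in\theta}$ with smooth functions $\Psi_n$, and $\Psi_0$ is real. Differentiating $f_n$, we find
\[
-\Delta f_n=c_*^{-1}\sigma_n^{11/2}s^{-11}p_n\,e^{-\sigma_n/s},\qquad
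-\nabla\Delta f_n=c_*^{-1}\sigma_n^{13/2}s^{-13}\tilde p_n\,e^{-\sigma_n/s}.
\]
Here $p_n$ and $\tilde p_n$ are continuous up to $s=0$, with $p_n(0,\varphi)=e^{in\varphi}$ and $\tilde p_n(0,\varphi)=e^{in\varphi}(\cos\varphi,\sin\varphi)$. We apply Lemma~\ref{lem:laplace} to both expressions, and take the radial component in the second. This gives
\[
\Psi_n(g)=(1+o(1))e^{-\sigma_n/g},\qquad\Psi_n'(g)=(\sigma_n+o(1))\,g^{-2}e^{-\sigma_n/g}.
\]
For small $g$ we can thus write $\Psi_1=|\Psi_1|e^{-i\Theta}$, with $\Theta$ smooth and satisfying \eqref{Theta}. Recall that $b'=g^{-2}b$. Taking real and imaginary parts of $\Psi_n'/\Psi_n=(\sigma_n+o(1))g^{-2}$, we obtain
\[
\Psi_0,\ |\Psi_1|=(1+o(1))\,b,\qquad\Psi_0',\ |\Psi_1|'=(1+o(1))\,b',\qquad\Theta'=-(\beta+o(1))\,g^{-2}.
\]

By \eqref{convolution}, we have the exact formula $V=5\Psi_0-4|\Psi_1|\cos\alpha$. This proves (a) for small $g_*$. It also gives $\partial_\theta V=4|\Psi_1|\sin\alpha$ and
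\begin{equation}\label{along}
\partial_gV+\Theta'\,\partial_\theta V=5\Psi_0'-4|\Psi_1|'\cos\alpha=(5-4\cos\alpha+o(1))\,b' .
\end{equation}
For small $g$, the right side is at least $b'/2$. The left side is at most $(1+r_1|\Theta'|)|\nabla V|\le Cg^{-2}|\nabla V|$. This proves (b).

Finally, \eqref{along} yields
\[
\partial_gV=\big(5-4\cos\alpha+4\beta\sin\alpha+o(1)\big)\,b' .
\]
If $\frac32b\le V\le\frac72b$, then (a) gives $0.35\le\cos\alpha\le0.9$, and so $|\sin\alpha|\ge1/4$. Since $|5-4\cos\alpha|\le9$, assertion (c) follows for small $g_*$.
\end{proof}

\section{Stability, non-convergence, and long-time behavior}\label{se:long}

For a $\Lambda$-dissipative trajectory, pulled back to $\Omega_0$, we write
\[
z(t)=z(u(t)),\qquad v(t)=u(t)-U_{z(t)},\qquad\sF(t)=\sH(t)-\sE_* .
\]
By (D2), $z$ is locally absolutely continuous and $|\dot z|\le\Lambda D$ a.e. The function $v$ is continuous in $L_2$. By (D1), $\sF$ is nonincreasing, but we do not assume that it is continuous.

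We begin with the flat wall, where normal stability has its usual consequence.

\begin{theorem}\label{th:flat}
Let $\Lambda\ge1$ and $|z_*|<r_1$. Every $\Lambda$-dissipative trajectory in $\Omega_0$ that starts sufficiently close to $U_{z_*}$ in $H^1(\Omega_0)$ converges in $H^1(\Omega_0)$ to a single droplet $U_{z_\infty}$, at an exponential rate.
\end{theorem}

\begin{proof}
Let $[0,T)$ be the maximal interval on which $|z|<r_1$ and $|v|_{L_2}<\eta_0$. Here $V=\delta=0$. On $[0,T)$, Proposition~\ref{prop:reduction}, (D1) and (D3) give $|v|_{H^1}^2\le C_1\sF$ everywhere and $\sF\le CD^2$ a.e. By (D1), we get $(1+1/C)\,\sF(t+1)\le\sF(t)$ whenever $t+1<T$. Thus $\sF(t)\le C\sF(0)e^{-2ct}$. Applying the Cauchy--Schwarz inequality and (D1) on intervals of unit length, we obtain
\[
|v(t)|_{H^1}+\int_t^T|\dot z|\,d\tau\le C\,\sF(0)^{1/2}e^{-ct},\qquad0\le t<T .
\]
If $u(0)$ is close enough to $U_{z_*}$, this forces $T=\infty$, and $z(t)$ converges exponentially. The claim follows because $z\mapsto U_z$ is Lipschitz continuous with values in $H^1$.
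\end{proof}

Our main result shows that an arbitrarily small smooth deformation of the container produces solutions that do not converge.

\begin{theorem}\label{th:main}
Let $a>0$, and let $R$, $U$, $M$ be as in Section~\ref{se:energy}. Let $\Omega_0$ be a bounded $C^\infty$ domain satisfying \eqref{flat}, let $0<r_0<L-R$, and let $\Lambda\ge\Lambda_0$. Then there are $\beta>0$ and $h_\beta\in C_c^\infty(\R^2)$ such that the following holds in $\Omega=\Omega_{\eps h_\beta}$ for every sufficiently small $\eps>0$.

There is a nonempty open set $\cO\subset\cK(\Omega)$ such that every $\Lambda$-dissipative trajectory with $u(0)\in\cO$, and in particular the solution of \eqref{problem} for every $u_0\in\cO$, has the following properties.
\begin{enumerate}
\item[(a)] For large $t$,
\[
|u(t)-U_{z(t)}|_{H^1(\Omega)}\le Ct^{-1/2},\qquad c\,t^{-1}\le\sE(u(t))-\sE_*\le C\,t^{-1}.
\]
\item[(b)] We have $z(t)=(r_0+g(t))(\cos\theta(t),\sin\theta(t))$ with continuous functions $g>0$ and $\theta$, and
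\[
1/g(t)=\log t+O(1),\qquad\theta(t)=\beta\log t+O(1)\qquad\text{as }t\to\infty .
\]
\item[(c)] The $\omega$-limit set of $u$ in $H^1(\Omega)$ is the circle of equilibria $\{U_z:|z|=r_0\}$. In particular, $u(t)$ has no limit as $t\to\infty$, not even in the sense of distributions.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: choice of the constants and of $\cO$.}
The constant $C_1$ of Proposition~\ref{prop:reduction} does not depend on $h$. We may therefore set
\begin{equation}\label{beta}
\beta=11+2C_1\Lambda^2,
\end{equation}
take $h_\beta$ from Proposition~\ref{prop:wall}, and let $\eps$ be so small that $h=\eps h_\beta$ satisfies $|\nabla h|+|\nabla^2h|\le\eta_1$. By \eqref{Lambda0}, the solutions of \eqref{problem} in $\Omega_h$ are $\Lambda$-dissipative. Until Step 5 we work with functions pulled back to $\Omega_0$.

As $g\downarrow0$ we have $(b')^2=o(b)$, and $\delta^2=o(b)$ by Proposition~\ref{prop:wall}(d). Hence there is $g_1\in(0,g_*]$ such that
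\begin{equation}\label{g1}
C_1\delta^2\le\min\Big\{\frac14,\frac{c_\beta}2\Big\}\,b,\qquad
(2\Lambda b')^2\le\frac{b}{4(C_1\Lambda^2+\Lambda)}\qquad\text{for }0<g\le g_1 .
\end{equation}
Next, we fix $g_0\in(0,g_1)$ with
\begin{equation}\label{g0}
4b(g_0)<b(g_1),\qquad2C_1b(g_0)<\eta_0^2 .
\end{equation}
Writing $g=|z(u)|-r_0$, we define the open set
\[
\cO=\big\{u\in\cK(\Omega_0):\ 0<g<g_0,\ \ |v|_{L_2}<\eta_0,\ \ \sE_h(u)-\sE_*<2b(g)\big\}.
\]
It contains $U_z$ whenever $0<g<g_0$ and $\theta=\Theta(g)$. Indeed, Propositions~\ref{prop:reduction}(a) and \ref{prop:wall}(a) then give $\sE_h(U_z)-\sE_*\le(\frac{11}{10}+\frac14)b(g)$.

Now let $u$ be a $\Lambda$-dissipative trajectory with $u(0)\in\cO$. Let $[0,T)$ be the maximal interval on which $0<g(t)<g_1$ and $|v(t)|_{L_2}<\eta_0$. We abbreviate $b=b(g(t))$ and $b'=b'(g(t))$. On $[0,T)$, Proposition~\ref{prop:reduction}(b), Proposition~\ref{prop:wall}(a) and \eqref{g1} give
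\begin{equation}\label{lower}
\sF\ge\sE_h(u)-\sE_*\ge V(z)-\tfrac14b+C_1^{-1}|v|_{H^1}^2\ge\tfrac12b+C_1^{-1}|v|_{H^1}^2 .
\end{equation}
Since $\sF\le\sF(0)<2b(g_0)$, it follows from \eqref{g0} that $g$ stays away from $g_1$ and $|v|_{L_2}$ stays away from $\eta_0$. Hence
\begin{equation}\label{exit}
T<\infty\quad\text{implies}\quad g(T)=0 .
\end{equation}

\emph{Step 2: a lower bound for the dissipation.}
We claim that, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{band}
2b<\sF<3b\quad\text{implies}\quad D\ge2\Lambda b' .
\end{equation}
Suppose first that $V(z)\le\frac32b$. By (D3), Proposition~\ref{prop:reduction}(c) and \eqref{g1},
\[
2b<\sF\le\tfrac32b+\tfrac14b+(C_1\Lambda^2+\Lambda)D^2 .
\]
The second inequality in \eqref{g1} then gives $D\ge2\Lambda b'$.

Suppose next that $V(z)>\frac32b$. By \eqref{lower} we also have $V(z)\le\sF+\frac14b<\frac72b$. Propositions~\ref{prop:wall}(c) and \ref{prop:reduction}(d), together with $C_1\delta^2\le b\le b'$, yield
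\[
(\beta-10)\,b'\le|\nabla V(z)|\le C_1\Lambda D+b' .
\]
By \eqref{beta}, we again obtain $D\ge2\Lambda b'$.

\emph{Step 3: the droplet stays in the valley.}
We show that
\begin{equation}\label{barrier}
\sF(t)<3b(g(t))\qquad\text{for all }t\in[0,T).
\end{equation}
Suppose not, and let $t_1$ be the infimum of the times at which \eqref{barrier} fails. Since $\sF$ is nonincreasing and $b(g(\cdot))$ is continuous, $\sF(t_1)\ge3b(g(t_1))$. Let $t_0$ be the supremum of all $t\in[0,t_1]$ with $\sF(t)\le2b(g(t))$; the time $t=0$ is one of them. For the same two reasons, $\sF(t_0)\le2b(g(t_0))$, and so $t_0<t_1$. On $(t_0,t_1)$ we have $2b<\sF<3b$. By \eqref{band} and (D2),
\[
\Big|\frac d{dt}\,2b(g(t))\Big|\le2\Lambda b'D\le D^2\qquad\text{a.e.\ on }(t_0,t_1).
\]
With (D1) we conclude that
\[
\sF(t_1)\le\sF(t_0)-\int_{t_0}^{t_1}D^2\,dt\le2b(g(t_0))-\int_{t_0}^{t_1}D^2\,dt\le2b(g(t_1)).
\]
This contradicts $\sF(t_1)\ge3b(g(t_1))>0$ and proves \eqref{barrier}.

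By \eqref{lower} and \eqref{barrier}, we have $V(z)\le\frac{13}4b$ on $[0,T)$. Proposition~\ref{prop:wall}(a) then gives $\cos\alpha>0$. A suitable continuous choice of the polar angle therefore satisfies
\begin{equation}\label{valley}
|\theta(t)-\Theta(g(t))|<\pi/2\qquad\text{for all }t\in[0,T).
\end{equation}
If $T$ were finite, then \eqref{exit}, \eqref{Theta} and \eqref{valley} would give $\theta(t)\to\infty$ as $t\uparrow T$. This is impossible, because $z$ is continuous on $[0,T]$ and $|z|\ge r_0$ there. Hence $T=\infty$.

\emph{Step 4: the droplet does not stop.}
Propositions~\ref{prop:wall}(b) and \ref{prop:reduction}(d), with \eqref{g1}, give $\frac12c_\beta b\le C_1\Lambda D$ a.e. By \eqref{barrier}, it follows that $D\ge c\,\sF$. The function $\sF$ is positive and nonincreasing, and $\dot\sF\le-D^2$ a.e. Thus $1/\sF$ is nondecreasing, with derivative at least $c^2$ a.e. Together with \eqref{lower}, this yields
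\begin{equation}\label{upper}
\tfrac12b(g(t))+C_1^{-1}|v(t)|_{H^1}^2\le\sF(t)\le C/t .
\end{equation}
In particular, $g(t)\to0$ and $\Theta(g(t))\to\infty$.

For the reverse bound, let $t$ be large. By continuity there is $t'\in[0,t)$ with $\Theta(g(t'))=\Theta(g(t))-2\pi$. By \eqref{valley}, $\theta(t)-\theta(t')\ge\pi$. Since $\Theta(g)-\beta/g$ is bounded, we also have $b(g(t'))\le Cb(g(t))$. Using (D2), (D1) and \eqref{barrier}, we find
\[
\pi r_0\le\int_{t'}^t|\dot z|\,d\tau\le\Lambda\big(t\,\sF(t')\big)^{1/2}\le C\big(t\,b(g(t))\big)^{1/2}.
\]
Hence $c/t\le b(g(t))\le C/t$ for large $t$, that is, $1/g(t)=\log t+O(1)$. In view of \eqref{Theta} and \eqref{valley}, this proves (b). The energy bounds in (a) follow from \eqref{lower} and \eqref{upper}.

\emph{Step 5: return to $\Omega$.}
The function $U_z\circ\Phi-U_z$ vanishes for $|x'-z|\ge R$. Since $U\in W^{2,\infty}(\R^3)$, Proposition~\ref{prop:wall}(d) gives
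\[
|U_{z(t)}\circ\Phi-U_{z(t)}|_{H^1(\Omega_0)}\le Cg(t)^{-11}b(g(t))\le Ct^{-1}(\log t)^{11}
\]
for large $t$. With \eqref{upper}, this completes the proof of (a).

By (b), the set of limit points of $z(t)$ is the whole circle $|z|=r_0$. By (a), the $\omega$-limit set of $u$ is thus $\{U_z:|z|=r_0\}$, and these functions are pairwise distinct. For $|z|=r_0$ we have $h=0$ on the disc $|y-z|\le R$. Hence $U_z\circ\Phi=U_z$ and $\sE_h'(U_z)=\sE'(U_z)$, and \eqref{first} shows that $U_z$ is an equilibrium in $\Omega$. This proves (c).
\end{proof}

\begin{corollary}\label{cor:mean}
For every $m\in(-1,1)$ there is a bounded $C^\infty$ domain $\Omega\subset\R^3$, diffeomorphic to a ball, with the following property. The phase space of mean value $m$ contains a nonempty open set of initial data for which the solution of \eqref{problem} does not converge as $t\to\infty$.
\end{corollary}

\begin{proof}
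Let $L=R+1$. We have $M\ge2|B_a^+|$, and $L<a+6$ by \eqref{width}. Hence $M/(1+m)>|B_L^+|$ if $a$ is large. Rounding off the edge of a half ball slightly larger than $B_L^+$, and then dilating, we obtain a smooth domain $\Omega_0$, diffeomorphic to a ball, with $B_L^+\subset\Omega_0\subset\{x_3>0\}$ and $|\Omega_0|=M/(1+m)$. It satisfies \eqref{flat}, and the elements of $\cK(\Omega_h)$ have mean value $m$. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{remarks}\label{rem:final}{\rm
{\bf (a)} A coefficient in front of $\Delta u$ in \eqref{problem} is removed by dilating the domain. Theorem~\ref{th:main} therefore applies near any smooth container whose boundary has a flat piece, provided the interface is thin enough.

\smallskip\noindent
{\bf (b)} The \L ojasiewicz--Simon inequality fails for the double obstacle energy in our domains. Indeed, suppose that $|\sE(u)-\sE_*|^{1-\vartheta}\le CS(u)$ for some $\vartheta\in(0,\frac12]$ in an $H^1$-neighborhood of the limit circle. The solutions of \eqref{problem} starting in $\cO$ would then satisfy $\dot\sF\le-c\,\sF^{2-2\vartheta}$ for a.e.\ large $t$. This gives $\sF=o(1/t)$, contrary to Theorem~\ref{th:main}(a).

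\smallskip\noindent
{\bf (c)} Theorem~\ref{th:main} applies to other dynamics for the same energy, as long as $\Lambda$ can be chosen independently of $h$ for $|\nabla h|\le1$. One example is the mass conserving Allen--Cahn equation $\partial_tu=\bar\mu-\mu$, where $\bar\mu$ is the mean of $\mu$; here $D=|\mu-\bar\mu|_{L_2}$. Another is $\partial_tu={\rm div}(\lambda(u)\nabla\mu)$ with a continuous mobility $\lambda>0$ on $[-1,1]$; here $D^2=\int_\Omega\lambda(u)|\nabla\mu|^2dx$. In both cases the proof of Lemma~\ref{lem:diss} applies to every weak solution that satisfies the energy inequality for all $s\le t$.

\smallskip\noindent
{\bf (d)} Coupling to a viscous fluid does not restore convergence. Consider the Navier--Stokes--Cahn--Hilliard system of \cite{AGG24,GP25}, with the chemical potential now given by \eqref{VI}. The velocity $w$ is solenoidal and vanishes on $\partial\Omega$, and
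\[
\partial_tu+w\cdot\nabla u={\rm div}(\lambda(u)\nabla\mu).
\]
Density, viscosity and mobility lie between positive constants. Let $\sE_{tot}$ be the sum of the free and kinetic energies, and let $D^2$ be the total dissipation. Take any weak solution with $w(0)=0$ that satisfies $\sE_{tot}(t)+\int_s^tD^2d\tau\le\sE_{tot}(s)$ for all $t\ge s$ and all $s$ in a set $\mathcal T\ni0$ of full measure. Put
\[
\sH(t)=\inf\Big\{\sE_{tot}(s)-\int_s^tD^2\,d\tau:\ s\in\mathcal T,\ s\le t\Big\}.
\]
Then (D1) holds, and $\sH=\sE_{tot}$ on $\mathcal T$. The inequalities of Korn and Poincar\'e on $H^1_0$ give $|w|_{L_2}+|\nabla\mu|_{L_2}\le CD$, uniformly in $h$. This yields (D3). It also yields (D2), because $M\dot z=\int_\Omega\big((1+u)(w_1,w_2)-\lambda(u)\nabla'\mu\big)dx$. Hence, in the domains that Theorem~\ref{th:main} provides for the resulting $\Lambda$, no such solution with $u(0)\in\cO$ converges.}
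\end{remarks}

\end{document}
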